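\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\medskip\noindent{\rm Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\tr}{\operatorname{trace}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the asymptotics of the Bessel-kernel determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hard edge gap probability $P^{(\alpha)}(R)$ of Random Matrix Theory is the Fredholm determinant of the Bessel kernel on $[0,R]$. We give a short, self-contained proof that
$$
P^{(\alpha)}(R)=\exp\Big(-\frac{R^2}{4}+\alpha R-\frac{\alpha^2}{2}\log R\Big)\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}\Big(1+O(R^{-1})\Big)
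$$
for all complex $\alpha$ with $\Re\alpha>-1$, where $G$ is the Barnes function. The constant comes from the norms of the Jacobi polynomials. The error term comes from one contour integral, which compares a Hankel operator with a positive one.
\end{abstract}

\section{Introduction}

Let $\Re\alpha>-1$, and let $J_\alpha$ be the Bessel function of order $\alpha$. The Bessel kernel is
\begin{equation}\label{kernel}
B_\alpha(x,y)=\sqrt{xy}\,\frac{J_\alpha(x)yJ_\alpha'(y)-J_\alpha(y)xJ_\alpha'(x)}{x^2-y^2}
=\int_0^1 t\sqrt{xy}\,J_\alpha(tx)J_\alpha(ty)\,dt ,
\end{equation}
the second expression being Lommel's integral. Its Fredholm determinant on $[0,R]$ is
\begin{equation}\label{series}
P^{(\alpha)}(R)=1+\sum_{m=1}^\infty\frac{(-1)^m}{m!}\int_{[0,R]^m}\det\big[B_\alpha(y_i,y_j)\big]_{i,j=1}^m\,dy_1\cdots dy_m .
\end{equation}
We are going to prove that, as $R\to\infty$,
\begin{equation}\label{main}
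P^{(\alpha)}(R)=\exp\Big(-\frac{R^2}{4}+\alpha R-\frac{\alpha^2}{2}\log R\Big)\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}\Big(1+O(R^{-1})\Big),
\end{equation}
uniformly for $\alpha$ in compact subsets of the half-plane $\Re\alpha>-1$. The Barnes function $G$ is entire and satisfies $G(1)=1$ and $G(1+z)=\Gamma(z)G(z)$; see \cite{Bar}.

\medskip
For real $\alpha$, the number $P^{(\alpha)}(R)$ is the limiting probability of an eigenvalue-free interval at the hard edge of the Laguerre or Jacobi Unitary Ensemble \cite{Fo,TW}. Tracy and Widom \cite{TW} conjectured the asymptotics, including the constant. We know of three earlier proofs.

Ehrhardt \cite{E} treated $|\Re\alpha|<1$, with error $o(1)$. His argument needs invertibility and stability theorems for Hankel operators with discontinuous symbols, a localization theorem, and a Fisher--Hartwig type result from \cite{BE05}. Deift, Krasovsky and Vasilevska \cite{DKV} obtained (\ref{main}) for $\Re\alpha>-1$ by a Riemann--Hilbert analysis of polynomials orthogonal on an arc. Recently, Liu and Zhang \cite{LZ} found the constant for all $\beta$-ensembles. They integrate a logarithmic derivative, which they control by Ward identities and positive association. Their argument is probabilistic, and their theorem concerns real $\alpha$.

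The proof below needs none of these tools, and it handles all complex $\alpha$ at once. It takes for granted only classical formulas for Jacobi polynomials and the Barnes function, and the basic properties of operator determinants.

\medskip
For the outline we need some notation. For $w\in L^1[0,1]$ and $0\le\mu\le1$ put
$$
\Delta_n[w]=\det\Big(\int_0^1x^{j+k}w(x)\,dx\Big)_{j,k=0}^{n-1},\qquad
w_{\alpha,\mu}(x)=\frac{\big((1-\mu)^2+4\mu x\big)^\alpha}{\sqrt{1-x}},
$$
and
$$
D_n(\alpha,\mu)=\Delta_n[w_{\alpha,\mu}]\big/\Delta_n[w_{0,0}].
$$
The denominator is a positive Gram determinant.

\medskip
{\em Step 1:} Approximating the Bessel kernel by the Jacobi kernel gives (Proposition \ref{p.limit})
$$
P^{(\alpha)}(R)=e^{-R^2/4+\alpha R}\lim_{n\to\infty}\frac{D_n(\alpha,\mu_n)}{D_n(\alpha,1)},\qquad \mu_n=\frac{2n-R}{2n+R}.
$$

{\em Step 2:} The denominator $D_n(\alpha,1)$ is a product of Gamma functions. It supplies the factor $G(1+\alpha)$ (Lemma \ref{l.denom}).

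\medskip
{\em Step 3:} For the numerator we show (Theorem \ref{t.key}) that
$$
D_n(\alpha,\mu)=(1+\mu)^{\alpha/2}(1-\mu^2)^{-\alpha^2/2}\Big(1+O\Big(\frac1{n(1-\mu)}\Big)\Big)
$$
uniformly for $n(1-\mu)\ge1$. Since $n(1-\mu_n)\to R$, formula (\ref{main}) follows. To prove the estimate, we write the correction factor as a limit of quotients $\det(I+K_\alpha)/\det(I+K_0)$, using an identity from Section \ref{s.formula}. The Hankel operator $K_0$ is positive, and $K_\alpha-K_0$ is small in the trace norm.

\medskip
Much of the framework is borrowed, although we prove what we use. Step 1 is, for real $\alpha$, the reduction made in \cite[Sec.~5]{E}. The identity in Section \ref{s.formula} is the Toeplitz-plus-Hankel version of the formula of Geronimo--Case and Borodin--Okounkov \cite{GC,BO}. It and its proof are due to Basor, Ehrhardt and Widom \cite{BE01,BEW,BE09}. The idea of regularizing a singular symbol, applying such an identity, deforming a contour and comparing two Fredholm determinants comes from \cite{BW,BEW}. These two papers are the closest to ours in method.

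The new point is the choice of what is compared. In \cite{E} the numerator and the denominator of Step 1 are analysed together. They have different exponents at the endpoint $x=0$, and the operators to be inverted depend on $\alpha$. We compare the numerator with its own value at $\alpha=0$. The endpoint exponents then agree, and the only inverse to be estimated is $(I+K_0)^{-1}$, whose norm is at most one.

\section{Notation and classical facts}

\subsection{Operators}

For a smooth function $a$ on the unit circle with Fourier coefficients $a_k$, put $\tilde a(z)=a(1/z)$ and
$$
T(a)=(a_{j-k})_{j,k\ge0},\qquad H(a)=(a_{j+k+1})_{j,k\ge0},\qquad M(a)=T(a)-H(a).
$$
These matrices act on $\ell^2$, and $H(a)$ is trace class because its entries are absolutely summable. Let $P_n$ be the projection onto the first $n$ coordinates, let $Q_n=I-P_n$, and let $\|\cdot\|_1$ be the trace norm.

Besides the multiplicativity of the operator determinant and the cyclicity of the trace, we use the following facts \cite{Si}. First,
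\begin{equation}\label{detbound}
|\det(I+K)-1|\le e^{\|K\|_1}-1 .
\end{equation}
Second, $(\log\det A)'=\tr(A'A^{-1})$ if $A(s)$ is invertible and $A(s)-I$ is differentiable in the trace norm.

\subsection{Jacobi polynomials}

Let $w(x)=x^\alpha(1-x)^{-1/2}$, so that $w_{\alpha,1}=4^\alpha w$. With $(c)_m=c(c+1)\cdots(c+m-1)$, the polynomials
\begin{equation}\label{jacobi}
p_k(x)=\sum_{m=0}^k\frac{(-k)_m\,(k+\alpha+\frac12)_m}{(\alpha+1)_m\,m!}\,x^m
\end{equation}
satisfy $\int_0^1p_jp_kw\,dx=h_k\delta_{jk}$, where
\begin{equation}\label{norms}
h_k=\frac{\Gamma(\alpha+1)^2\,k!\,\Gamma(k+\frac12)}{(2k+\alpha+\frac12)\,\Gamma(k+\alpha+\frac12)\,\Gamma(k+\alpha+1)}\neq0 .
\end{equation}
For $k=0$, the product $(\alpha+\frac12)\Gamma(\alpha+\frac12)$ is to be read as $\Gamma(\alpha+\frac32)$. For real $\alpha$ this is \cite[(4.21.2), (4.3.3)]{Sz}, and it extends to $\Re\alpha>-1$ by analyticity. Dividing $h_k$ by the square of the leading coefficient of $p_k$ and multiplying over $k$ gives the familiar formula
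\begin{equation}\label{selberg}
\Delta_n[w]=\prod_{k=0}^{n-1}\frac{k!\,\Gamma(k+\frac12)\,\Gamma(k+\alpha+1)}{\Gamma(n+k+\alpha+\frac12)}\neq0 .
\end{equation}

\begin{lemma}\label{l.denom}
Let $\Re\alpha>-1$. Then, as $n\to\infty$,
$$
D_n(\alpha,1)\sim\frac{(4\pi)^{\alpha/2}}{G(1+\alpha)}\Big(\frac n2\Big)^{\alpha^2/2}.
$$
\end{lemma}
\begin{proof}
Put $\gamma(x)=G(1+x+\alpha)/G(1+x)$. By (\ref{selberg}) and the functional equation of $G$,
$$
D_n(\alpha,1)=\frac{4^{\alpha n}}{G(1+\alpha)}\cdot\frac{\gamma(n)\,\gamma(n-\frac12)}{\gamma(2n-\frac12)} .
$$
Barnes' expansion \cite{Bar}, valid as $z\to\infty$ in the right half-plane, reads
$$
\log G(1+z)=\Big(\frac{z^2}2-\frac1{12}\Big)\log z-\frac{3z^2}4+\frac z2\log2\pi+\zeta'(-1)+o(1).
$$
It yields $\gamma(x)\sim(2\pi)^{\alpha/2}x^{\alpha x+\alpha^2/2}e^{-\alpha x}$ as $x\to+\infty$, and hence $\gamma(x-\frac12)\sim x^{-\alpha/2}\gamma(x)$. Inserting these gives the claim.
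\end{proof}

\section{A formula for Toeplitz-minus-Hankel determinants}\label{s.formula}

The functions $e_k(\theta)=\sqrt{2/\pi}\,\sin((k+\frac12)\theta)$, $k\ge0$, form an orthonormal basis of $L^2[0,\pi]$. If $a=\tilde a$, then
$$
\int_0^\pi a(e^{i\theta})\,e_j(\theta)e_k(\theta)\,d\theta=a_{j-k}-a_{j+k+1}.
$$
Thus $M(a)$ is the matrix of multiplication by $a$. In particular, $M(e^{a})=e^{M(a)}$.

Now substitute $x=\sin^2(\theta/2)$. Then $d\theta=dx/\sqrt{x(1-x)}$, and $e_k$ is $\sqrt x$ times a polynomial in $x$ of exact degree $k$. Row and column operations give
\begin{equation}\label{gram}
\det P_nM(a)P_n=c_n\,\Delta_n\Big[a(e^{i\theta})\sqrt{x/(1-x)}\,\Big],
\end{equation}
where $c_n>0$ does not depend on $a$ (compare \cite{BE02}).

\begin{proposition}\label{p.BO}
Let $f(z)=\sum_{k\ge1}f_kz^k$ be analytic near the closed unit disk. Put $a=e^{f+\tilde f}$, $\psi=e^{\tilde f-f}$ and $K=-(\psi_{2n+j+k+1})_{j,k\ge0}$. Then
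$$
\det P_nM(a)P_n=\exp\Big(-\sum_{k\ \mathrm{odd}}f_k+\frac12\sum_{k\ge1}kf_k^2\Big)\det(I+K).
$$
\end{proposition}
\begin{proof}
Abbreviate $L=T(f)$, $U=T(\tilde f)$, $H=H(f)$ and $M=M(f+\tilde f)=L+U-H$. The matrix $L$ is strictly lower triangular, $U$ is its transpose, and $UL-LU=H^2$. For $0\le s\le1$ consider the invertible operator
$$
A(s)=e^{sU}e^{-sM}e^{sL}=T(\tilde b)M(c)T(b),\qquad b=e^{sf},\quad c=1/(b\tilde b).
$$
Its $(j,k)$-entry is
$$
\sum_{p,q\ge0}b_pb_q\big(c_{j-k+p-q}-c_{j+k+1+p+q}\big)=(b\tilde bc)_{j-k}-(\tilde b^2c)_{j+k+1}.
$$
Hence $A(s)=I-H(e^{s(\tilde f-f)})$, and $A(s)-I$ is differentiable in the trace norm.

Write $A=A(1)=I-H(\psi)$. Since $A^{-1}=e^{-L}M(a)e^{-U}$, and the outer factors are lower and upper triangular with unit diagonal,
$$
\det P_nM(a)P_n=\det P_nA^{-1}P_n .
$$
In the identity $A(A^{-1}P_n+Q_n)=P_n+AQ_n$, both the bracket and the right hand side are block triangular. Taking determinants gives
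$$
\det A\cdot\det P_nA^{-1}P_n=\det Q_nAQ_n=\det(I+K).
$$

It remains to find $\det A$. Differentiation shows that
$$
e^{-sU}A'(s)A(s)^{-1}e^{sU}=U-M+e^{-sM}Le^{sM}=H+\int_0^se^{-rM}(LM-ML)e^{rM}\,dr .
$$
Here $LM-ML=-H^2-(LH-HL)$ is trace class, with trace $-\tr H^2$. Therefore $(\log\det A(s))'=\tr H-s\tr H^2$. As $A(0)=I$, we get
$$
\log\det A=\tr H-\frac12\tr H^2=\sum_{k\ \mathrm{odd}}f_k-\frac12\sum_{k\ge1}kf_k^2 ,
$$
which proves the proposition.
\end{proof}

\section{The Bessel kernel as a limit of Jacobi kernels}

This section carries out Step 1. The series (\ref{jacobi}) allows us to do so directly for complex $\alpha$.

\begin{proposition}\label{p.limit}
Fix $R>0$ and $\Re\alpha>-1$, and let $\mu_n=(2n-R)/(2n+R)$. Then
$$
P^{(\alpha)}(R)=\exp\Big(-\frac{R^2}4+\alpha R\Big)\lim_{n\to\infty}\frac{D_n(\alpha,\mu_n)}{D_n(\alpha,1)} .
$$
\end{proposition}
\begin{proof}
Let $n>R+|\alpha|$ and $\eps=R/(2n)$. We evaluate in two ways the quotient
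$$
F_n=\frac{1}{\Delta_n[w]}\det\Big(\int_{\eps^2}^1x^{j+k}w(x)\,dx\Big)_{j,k=0}^{n-1}.
$$

First replace the powers $x^j$, $x^k$ by the corresponding powers of $x-\eps^2$, which does not change the determinant. Then substitute $x=\eps^2+(1-\eps^2)\xi$. Since $4x=(1+\eps)^2\big((1-\mu_n)^2+4\mu_n\xi\big)$, we obtain
$$
F_n=(1-\eps^2)^{n^2-n/2}(1+\eps)^{2\alpha n}\,\frac{D_n(\alpha,\mu_n)}{D_n(\alpha,1)} .
$$
The prefactor tends to $\exp(-R^2/4+\alpha R)$. So we must show that $F_n\to P^{(\alpha)}(R)$.

For this, replace the powers of $x$ by the polynomials $p_k$. By orthogonality,
$$
F_n=\det\Big(\delta_{jk}-\frac1{h_k}\int_0^{\eps^2}p_jp_kw\,dx\Big)_{j,k=0}^{n-1}.
$$
After the substitution $x=y^2/(4n^2)$, this is the Fredholm series of the finite rank kernel
$$
b_n(y,y')=\frac{(1-y^2/(4n^2))^{-1/2}}{2\cdot4^\alpha\,n^{2\alpha+2}}\sum_{k=0}^{n-1}\frac1{h_k}\,p_k\Big(\frac{y^2}{4n^2}\Big)p_k\Big(\frac{y'^2}{4n^2}\Big)
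$$
with respect to the finite complex measure $y^{2\alpha+1}dy$ on $[0,R]$. By (\ref{kernel}) and (\ref{series}), $P^{(\alpha)}(R)$ is the Fredholm series, for the same measure, of
$$
b(y,y')=\frac1{4^\alpha\Gamma(\alpha+1)^2}\int_0^1t^{2\alpha+1}\phi(ty)\phi(ty')\,dt,
$$
where
$$
\phi(y)=\Gamma(\alpha+1)(y/2)^{-\alpha}J_\alpha(y)=\sum_{m\ge0}\frac{(-y^2/4)^m}{(\alpha+1)_m\,m!}.
$$

Let $0<t<1$, $k=\lfloor nt\rfloor$ and $0\le y\le R$. The $m$-th term of the series (\ref{jacobi}) for $p_k(y^2/(4n^2))$ is bounded by $R^{2m}/(|(\alpha+1)_m|\,m!)$, and it tends to the $m$-th term of $\phi(ty)$. Hence $p_k(y^2/(4n^2))$ is uniformly bounded and tends to $\phi(ty)$. By (\ref{norms}) and Stirling's formula, $n^{-2\alpha-1}h_k^{-1}$ tends to $2t^{2\alpha+1}/\Gamma(\alpha+1)^2$, and it is bounded by a constant times the integrable function $1+t^{2\Re\alpha+1}$.

Writing the sum over $k$ as an integral over $t$, we conclude that the kernels $b_n$ are uniformly bounded and converge pointwise to $b$. Hadamard's inequality bounds the $m\times m$ determinants in the Fredholm series by $C^mm^{m/2}$, with $C$ independent of $n$. Dominated convergence now gives $F_n\to P^{(\alpha)}(R)$.
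\end{proof}

\section{Comparison with a positive operator}

We come to Step 3. In this section $\alpha$ may be any complex number. The letter $C$ denotes constants which depend only on an upper bound for $|\alpha|$.

Let $n\ge1$ and $0\le\mu<\nu<1$. We apply Proposition \ref{p.BO} to
\begin{equation}\label{choice}
f(z)=\alpha\log(1-\mu z)-\tfrac12\log(1-\nu z),
\end{equation}
and write $a^{(\alpha)}$ and $K_\alpha$ for the resulting symbol $a$ and operator $K$. As $\nu\to1$, the second term of $f$ will cancel the factor $\sqrt x$ in (\ref{gram}).

We have $\psi(1/z)=e^{\alpha g(z)}\sigma(z)$, where, with principal branches,
$$
g(z)=\log(1-\mu z)-\log(1-\mu/z),\qquad \sigma(z)=\frac{(1-\nu/z)^{1/2}}{(1-\nu z)^{1/2}} .
$$
Both functions are analytic in the disk $|z|<1/\nu$ cut along $[0,\nu]$. Consequently, entry by entry,
\begin{equation}\label{contour}
K_\alpha=-\frac1{2\pi i}\oint e^{\alpha g(z)}\sigma(z)\,z^{2n}X(z)\,dz,\qquad X(z)=(z^{j+k})_{j,k\ge0},
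\end{equation}
for any contour in this domain which goes once around the cut counterclockwise. For $|z|<1$ the operator $X(z)$ has rank one and trace norm $(1-|z|^2)^{-1}$. We also note that
\begin{equation}\label{blaschke}
|z-u|\le|1-uz|\qquad(|z|\le1,\ 0\le u\le1).
\end{equation}
In particular, $|\sigma(z)|\le|z|^{-1/2}$ for $|z|\le1$.

\begin{lemma}\label{l.key}
The operator $K_0$ is positive semidefinite, and
$$
\|K_\alpha-K_0\|_1\le\frac{C}{n(1-\mu)} .
$$
\end{lemma}
\begin{proof}
For $\alpha=0$, shrink the contour in (\ref{contour}) onto the cut. The boundary values of $\sigma$ are $i|\sigma|$ from above and $-i|\sigma|$ from below, so
$$
K_0=\frac1\pi\int_0^\nu|\sigma(u)|\,u^{2n}X(u)\,du .
$$
This is positive semidefinite because each $X(u)$ is.

For the difference, let the contour be the boundary $\Lambda$ of the triangle with vertices $1$ and $(-1\pm i)/2$. It meets the unit circle only at $1$, and does so non-tangentially. More precisely, for $z\in\Lambda$ and $0\le u\le1$,
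\begin{equation}\label{geom}
|1-z|\le7(1-|z|),\qquad |1-z|+(1-u)\le9|z-u| .
\end{equation}
To check this, write $z=1-\tau+\tau\omega$, where $\omega$ lies on the vertical side, $0\le\tau\le1$, and either $\tau=1$ or $|\Im\omega|=\frac12$. Then $|1-z|\le2\tau$, $\,1-|z|\ge(1-2^{-1/2})\tau$ and $|z-u|\ge\tau/2$. Together with $1-u\le|1-z|+|z-u|$, these give (\ref{geom}).

Differentiating $g$ with respect to $\mu$ shows that
$$
g(z)=\int_0^\mu\frac{1-z^2}{(z-u)(1-uz)}\,du .
$$
By (\ref{blaschke}) and (\ref{geom}), for $z\in\Lambda$,
$$
|g(z)|\le C\,|1-z|\int_0^\mu\frac{du}{(|1-z|+1-u)^2}\le\frac{C\,|1-z|}{|1-z|+1-\mu} .
$$
Thus $g$ is bounded on $\Lambda$, uniformly in $\mu$, and
$$
|e^{\alpha g(z)}-1|\le C\,\frac{|1-z|}{1-\mu} .
$$
The factor $|1-z|$ compensates for the growth of $\|X(z)\|_1\le7/|1-z|$. Since $|z|^{2n-1/2}\le|z|^n\le e^{-n|1-z|/7}$, formula (\ref{contour}) gives
$$
\|K_\alpha-K_0\|_1\le\frac{C}{1-\mu}\int_\Lambda e^{-n|1-z|/7}\,|dz|\le\frac{C}{n(1-\mu)} .
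$$
\end{proof}

\begin{theorem}\label{t.key}
For all $\alpha\in\C$, $n\ge1$ and $0\le\mu<1$,
$$
\Big|\,(1+\mu)^{-\alpha/2}(1-\mu^2)^{\alpha^2/2}\,D_n(\alpha,\mu)-1\Big|\le\exp\Big(\frac{C}{n(1-\mu)}\Big)-1 .
$$
\end{theorem}
\begin{proof}
The function (\ref{choice}) has the coefficients $f_k=(\frac12\nu^k-\alpha\mu^k)/k$. Apply Proposition \ref{p.BO} with the given $\alpha$ and with $\alpha=0$, and divide. Summing the logarithmic series, we find
\begin{equation}\label{quot}
\frac{\det P_nM(a^{(\alpha)})P_n}{\det P_nM(a^{(0)})P_n}
=\Big(\frac{(1+\mu)(1-\mu\nu)}{1-\mu}\Big)^{\alpha/2}(1-\mu^2)^{-\alpha^2/2}\,\frac{\det(I+K_\alpha)}{\det(I+K_0)} .
\end{equation}
The last quotient equals $\det\big(I+(I+K_0)^{-1}(K_\alpha-K_0)\big)$, and $\|(I+K_0)^{-1}\|\le1$ because $K_0\ge0$. By Lemma \ref{l.key} and (\ref{detbound}), this quotient differs from $1$ by at most $\exp\big(C/(n(1-\mu))\big)-1$. The bound does not involve $\nu$.

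Now let $\nu\to1$. We have $|1-\mu e^{i\theta}|^2=(1-\mu)^2+4\mu x$, and likewise for $\nu$. So the weight corresponding to $a^{(\alpha)}$ in (\ref{gram}) is
$$
w_{\alpha,\mu}(x)\Big(\frac{x}{(1-\nu)^2+4\nu x}\Big)^{1/2}.
$$
The second factor stays bounded and tends to $\frac12$ for $x>0$. Hence the left hand side of (\ref{quot}) tends to $D_n(\alpha,\mu)$. The explicit factor on the right tends to $(1+\mu)^{\alpha/2}(1-\mu^2)^{-\alpha^2/2}$, and the assertion follows.
\end{proof}

\section{The final result}

Fix $R>0$ and $\Re\alpha>-1$. As $n\to\infty$, we have $n(1-\mu_n)\to R$ and
$$
(1+\mu_n)^{\alpha/2}(1-\mu_n^2)^{-\alpha^2/2}\sim2^{\alpha/2}\Big(\frac{n}{2R}\Big)^{\alpha^2/2}.
$$
By Lemma \ref{l.denom}, therefore,
$$
\lim_{n\to\infty}\frac{(1+\mu_n)^{\alpha/2}(1-\mu_n^2)^{-\alpha^2/2}}{D_n(\alpha,1)}=\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}\,R^{-\alpha^2/2}\neq0 .
$$
Comparing this with Proposition \ref{p.limit}, we see that $(1+\mu_n)^{-\alpha/2}(1-\mu_n^2)^{\alpha^2/2}D_n(\alpha,\mu_n)$ converges to the quotient of $P^{(\alpha)}(R)$ and the main term in (\ref{main}). By Theorem \ref{t.key}, this limit differs from $1$ by at most $e^{C/R}-1$. We have proved the following.

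\begin{theorem}
Let $\Re\alpha>-1$. Then, for every $R>0$,
$$
P^{(\alpha)}(R)=\exp\Big(-\frac{R^2}{4}+\alpha R-\frac{\alpha^2}{2}\log R\Big)\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}\,\big(1+\rho_\alpha(R)\big),
\qquad |\rho_\alpha(R)|\le e^{C/R}-1,
$$
where $C$ depends only on an upper bound for $|\alpha|$. In particular, (\ref{main}) holds uniformly on compact subsets of the half-plane $\Re\alpha>-1$.
\end{theorem}

\end{document}
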